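\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lo}{\lesssim_{\Omega}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[2D \emph{abcd} scattering]{Modified scattering in the energy space for small radial solutions of the two-dimensional $abcd$ Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of all small radial $H^1$ solutions of the generic $abcd$ Boussinesq system in the plane, assuming that the phase velocity decreases in a nondegenerate way and that the group velocity is positive. No spatial decay and no Hamiltonian structure are required. Each solution is global and converges in $H^1(\R^2)$ to a linear wave corrected by an explicit phase. At time $t$ this phase is proportional to the initial velocity potential at radius $|t|$. Hence a nonzero solution scatters in the usual sense if and only if its initial potential has a limit at infinity, and this fails for generic data. For gravity waves, the theorem contains the local energy decay recently proved by Kwak and Mu\~noz, and extends it to linearly growing balls and to a larger set of parameters. The result also holds for nonradial data with one angular derivative, under a mild low-frequency condition on that derivative.
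\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General setting}
The $abcd$ systems of Bona, Chen and Saut \cite{BCS1,BCS2} model long water waves of small amplitude. In two horizontal dimensions they read
\begin{equation}\label{abcd}
\begin{aligned}
&(1-b\Delta)\partial_t\eta+\nabla\cdot(u+a\Delta u+\eta u)=0,\\
&(1-d\Delta)\partial_tu+\nabla\big(\eta+c\Delta\eta+\tfrac12|u|^2\big)=0,
\end{aligned}
\qquad (t,x)\in\R\times\R^2 .
\end{equation}
Here $\eta$ is the surface elevation and $u$ is a curl-free velocity field. We work in the generic regime $a,c<0<b,d$. For gravity waves, that is, without surface tension, $a+b+c+d=\frac13$.

The Cauchy problem is locally well-posed in $H^1$ \cite{DMS}, and solutions exist on the time scale needed to justify the model \cite{MSZ,SX,SWX}. Linear dispersive estimates are given in \cite{Me}. When $b=d$ the system is Hamiltonian and $H^1$ is its energy space. In this case the decay of small solutions on the line was studied by virial methods in \cite{KMPP,KM20}.

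The closest work to ours is that of Kwak and Mu\~noz \cite{KM26}. For $b=d$ they show that small $H^1(\R^2)$ solutions are global. If moreover $-a,-c>b/9$ and the solution is radial, they prove that its energy on any fixed ball tends to zero. They obtain the same conclusion along a sequence of times on balls of sublinear radius.

These results show that the energy leaves the origin. They do not say what carries it away. It could be a linear wave, or it could be a nonlinear object such as a ring-shaped solitary wave. This is the scattering problem in the energy space, and we solve it here for small radial solutions.

\subsection{Main results}
The phase velocity and the dispersion relation of \eqref{abcd} are
\[
\sigma(k)=\left(\frac{(1-ak^2)(1-ck^2)}{(1+bk^2)(1+dk^2)}\right)^{1/2},\qquad \om(k)=k\sigma(k),\qquad k=|\xi| .
\]
Throughout the paper we assume $a,c<0<b,d$ and
\begin{equation}\label{H}
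a+b+c+d>0,\qquad \frac1a+\frac1b+\frac1c+\frac1d<0,\qquad \om'(k)>0\ \text{ for all }k>0. \tag{H}
\end{equation}
The first two conditions make $\sigma$ decreasing, so that $0<\om'<1$.

A curl-free field in $L^2$ has the form $u=\nabla|D|^{-1}\ell$ with $\ell\in L^2$ real. We set
\[
v=\eta+i\varsigma(D)\ell,\qquad \varsigma(k)=\left(\frac{(1-ak^2)(1+dk^2)}{(1+bk^2)(1-ck^2)}\right)^{1/2}.
\]
Then $\|v\|_{H^1}\sim\|(\eta,u)\|_{H^1}$, and the linearized system is $\partial_tv+i\om(D)v=0$. The pair $(\eta,u)$ is called radial if $v$ is radial. This means that $\eta$ is a radial function and $u$ is a radial vector field.

The correction to the linear flow is built from two functions. The first is the circular mean of the initial velocity potential, normalized to vanish at the origin:
\[
\phi_0(r)=\frac1{2\pi}\int_{|x|<r}u_0(x)\cdot\frac{x}{|x|^2}\,dx .
\]
For $u_0\in H^1$ one has $|\phi_0(r)|\lesssim(\log(2+r))^{1/2}$, but $\phi_0$ need not be bounded. The second is the positive bounded symbol
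\begin{equation}\label{Gamma}
\Gamma=\frac{q_0}{\sqrt{1-\om'^2}}+\frac{q_1}{\om'}\left(\frac1{\sqrt{1-\om'^2}}-1\right),
\end{equation}
where
\[
q_0(k)=\frac{k}{2\varsigma(k)(1+bk^2)},\qquad q_1(k)=\frac k2\left(\frac1{1+bk^2}+\frac1{1+dk^2}\right).
\]

\subsubsection{Scattering in the energy space}

\begin{theorem}\label{thm:rad}
Assume \eqref{H}. There is $\varepsilon_0>0$ such that, for all radial data with $\|(\eta_0,u_0)\|_{H^1}\le\varepsilon_0$, the solution of \eqref{abcd} is global and satisfies $\|v(t)\|_{H^1}\sim\|v_0\|_{H^1}$ for all $t\in\R$. Moreover, there exist $v_\pm\in H^1(\R^2)$ such that
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\big\|v(t)-e^{-it\om(D)+i\phi_0(|t|)\Gamma(D)}v_\pm\big\|_{H^1(\R^2)}=0 .
\end{equation}
\end{theorem}

The phase in \eqref{scat} cannot be removed.

\begin{corollary}\label{cor:linear}
For a nonzero solution as above, $e^{it\om(D)}v(t)$ converges in $H^1$ as $t\to+\infty$ (or as $t\to-\infty$) if and only if $\phi_0(r)$ has a finite limit as $r\to\infty$. This condition fails on a residual subset of the ball of radial data in Theorem \ref{thm:rad}.
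\end{corollary}

For example, a velocity equal to $\varepsilon x/(|x|^2\log|x|)$ for large $|x|$ has finite energy and produces the phase $\varepsilon\,\Gamma(D)\log\log|t|$.

Formula \eqref{scat} also shows where the energy goes.

\begin{corollary}\label{cor:decay}
Let $c_*=\inf\om'>0$. Every solution as above satisfies
\[
\lim_{|t|\to\infty}\|(\eta,u)(t)\|_{H^1(\{|x|<c_*|t|\}\cup\{|x|>|t|\})}=0,\qquad
\lim_{|t|\to\infty}\|(\eta,u)(t)\|_{L^p(\R^2)}=0\quad(2<p<\infty).
\]
\end{corollary}

\subsubsection{Nonradial data}
Let $\Om=x_1\partial_2-x_2\partial_1$. Fix $0<s\le\frac12$ and put
\[
\|v\|_{\mathcal Y}=\|v\|_{H^1}+\|\Om v\|_{H^1}+\||D|^{-s}\Om v\|_{L^2}.
\]
This norm is finite for smooth localized data, and it equals the $H^1$ norm for radial data. Thus Theorem \ref{thm:rad} is a special case of the next result.

\begin{theorem}\label{thm:main}
Assume \eqref{H}. If $\|v_0\|_{\mathcal Y}$ is small enough, depending on $a,b,c,d,s$, then the conclusions of Theorem \ref{thm:rad} hold and $\sup_t\|v(t)\|_{\mathcal Y}\lesssim\|v_0\|_{\mathcal Y}$. The criterion in Corollary \ref{cor:linear} and the decay in Corollary \ref{cor:decay} hold as well.
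\end{theorem}

\begin{remark}[The range of parameters]
Let $b=d$ and $a+b+c+d=\frac13$. Then $\frac1{|a|}+\frac1{|c|}\ge\frac4{|a|+|c|}>\frac2b$, so \eqref{H} reduces to $\om'>0$. The quantity
\[
\frac{k\om'}{\om}=1+\frac{|a|k^2}{1+|a|k^2}+\frac{|c|k^2}{1+|c|k^2}-\frac{2bk^2}{1+bk^2}
\]
increases with $|a|$ and $|c|$. For $|a|=|c|=b/9$ it equals $\frac{(bk^2-3)^2}{(1+bk^2)(9+bk^2)}$. Hence \eqref{H} holds for every gravity wave system covered by the decay theorem of \cite{KM26}. It holds for others too, such as $a=-b$ with $|c|$ arbitrarily small.

Condition \eqref{H} is open, so it also allows $b\ne d$. In that case there is no conserved energy, and we know of no earlier global existence result for data in $H^1(\R^2)$ without further decay.
\end{remark}

\begin{remark}[What is not proved]
We make no claim when \eqref{H} fails, for instance under strong surface tension. Nor do we treat general nonradial $H^1$ data. Formally, the long wave scaling turns such data of small energy into arbitrarily large data for the KP-II equation, outside the small data theory of \cite{HHK}.
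\end{remark}

\begin{remark}[Related equations]
Wang \cite{Wa} proved global existence for small, smooth and localized gravity water waves of finite depth. Their dispersion relation behaves like $\om$ at low frequency. Guo, Hani and Nakanishi \cite{GHN} proved small energy scattering for the Gross--Pitaevskii equation in $\R^3$, with radial symmetry or angular regularity. For that equation in $\R^2$, solutions with prescribed asymptotics were constructed in \cite{GNT}.
\end{remark}

Let us describe the three difficulties in the proof and how they are handled.

First, the energy space is critical. On radial functions the nonlinearity acts like a potential of size $|x|^{-1/2}$, which is far from integrable along rays. At a frequency $\la\ll1$, nonlinear and dispersive effects both appear at distance $\la^{-3}$. We measure the distance from $v$ to the linear flow in a space-time norm that is \emph{summed} over dyadic annuli. Three-wave resonances are absent under \eqref{H}, and an arbitrarily weak gain from radial dispersion is then enough to make the sum converge.

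Second, each dyadic block of long waves shifts the phase of a shorter wave by an amount comparable to the norm of that block. These norms are only square summable, so the interaction is not perturbative. We bound the energy and the local energy by frequency-localized energy and virial identities, in which the phase shift cancels.

Third, without spatial decay, waves can reach the origin at arbitrarily late times. We cut them off using a virial estimate on the scale $t^{1-\varrho}$, with $\varrho$ small. Outside this scale the equation reduces to a linear one with an explicit long-range potential.

Several of the tools are borrowed. The norms on annuli come from Agmon and H\"ormander \cite{AH}, and their use together with rotation fields from Keel, Smith and Sogge \cite{KSS}. Modulation decompositions are due to Bourgain \cite{Bo}. The idea of complementing them with energy estimates appears in \cite{IKT}. The last step follows Dollard's method for long-range potentials, as presented in \cite{DG}.

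\subsection{Notations}
We write $r=|x|$, $\jb x=(1+|x|^2)^{1/2}$ and $\la_*=\min(\la,1)$. The letters $\la,\mu,\nu,m,R$ usually denote dyadic numbers, and $A_R=\{R\le r<2R\}$.

Fix a smooth, radial, nonincreasing cutoff $\chi$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Set $P_\la=\chi(D/\la)-\chi(2D/\la)$ and $v_\la=P_\la v$. A function \emph{has frequency $\la$} if its spatial Fourier transform is supported in $|\xi|\sim\la$. A \emph{multiplier at frequency $\la$} has a symbol with this support, whose derivatives of order $j$ are $O(\la^{-j})$.

We denote by $\Pi_n$ the projection onto the angular mode $e^{in\theta}$. For any norm $Y$ we put $\|f\|_{Y,\Om}=\|f\|_Y+\|\Om f\|_Y$. In a multilinear estimate, the sign $\lo$ means that the estimate holds when \emph{any one} of the norms on the right is replaced by its $\Om$ version.

\subsection{Organization of this work}
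Section \ref{sec:pre} treats the linear flow and the structure of the nonlinearity. Section \ref{sec:multi} introduces the function spaces and proves the multilinear estimates. Global existence is proved in Section \ref{sec:gwp}. Section \ref{sec:scat} proves \eqref{scat} and the corollaries.

\section{Preliminaries}\label{sec:pre}

\subsection{Reduction to a scalar equation}
System \eqref{abcd} is equivalent to
\begin{equation}\label{eqv}
\partial_tv+i\om(D)v=B(v,v):=-(1-b\Delta)^{-1}\nabla\cdot(\eta u)-\tfrac i2\varsigma(D)|D|(1-d\Delta)^{-1}|u|^2 ,
\end{equation}
where $\eta=\frac12(v+\bar v)$ and $u=\frac{D}{2|D|}\varsigma(D)^{-1}(v-\bar v)$.

The form $B$ is symmetric, real bilinear and commutes with rotations. Each piece $P_{\la_0}B(v_{\la_1},w_{\la_2})$ is a finite sum of terms
\begin{equation}\label{piece}
\la_0\jb{\la_0}^{-2}M_0(f_1f_2).
\end{equation}
Here $f_1$ is $M_1v_{\la_1}$ or its conjugate, $f_2$ is $M_2w_{\la_2}$ or its conjugate, and $M_j$ is a multiplier at frequency $\la_j$. The form $B$ maps $H^1\times H^1$ into $H^1\cap\dot H^{-s}$. Thus \eqref{eqv} is locally well-posed in $\mathcal Y$, with a lifespan depending only on the norm.

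Write $U=(\eta,u)\in\R^3$ and $q(\xi)=(q_0(|\xi|),\,q_1(|\xi|)\xi/|\xi|)$. For $\mu\ll\la$, Taylor's formula in the low frequency gives
\begin{equation}\label{para}
2P_\la B(v_\mu,w)=-iU_\mu\cdot q(D)w_\la+\mu\jb\la^{-2}T_1(U_\mu,w)+\la\jb\la^{-2}T_2(U_\mu,\bar w).
\end{equation}
The symbols of $T_1,T_2$ are bounded, supported at frequencies $(\mu,\la)$, and smooth at these scales. The essential point is that $U_\mu$ and $q$ are real, whether or not $b=d$.

\subsection{Absence of resonances}
The derivative of $\log\sigma^2$ with respect to $k^2$ is
\[
\frac{-(a+b+c+d)+2(ac-bd)k^2+abcd\,(\frac1a+\frac1b+\frac1c+\frac1d)k^4}{(1-ak^2)(1-ck^2)(1+bk^2)(1+dk^2)} .
\]
Condition \eqref{H} gives $\frac{b+d}{bd}<\frac{|a|+|c|}{ac}<\frac{b+d}{ac}$. So $ac<bd$, and all three coefficients in the numerator are negative. It follows that
\begin{equation}\label{sigma}
-\sigma'(k)\sim k\jb k^{-4},\qquad \om'(k)\sim1,\qquad 1-\om'(k)\sim k_*^2 .
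\end{equation}
Also, $|\om''(k)|\sim k$ for small $k$ and $|\om''(k)|\sim k^{-3}$ for large $k$.

Whenever three frequencies $\la_0,\la_1,\la_2$ interact, we write
\begin{equation}\label{Phi}
\mu=\min\la_j,\qquad\la=\max\la_j,\qquad\Phi=\mu\la_*^2\jb\mu^{-2}.
\end{equation}
The two largest frequencies are comparable, and $\Phi\le\min(\mu,\la_*^3)$.

\begin{lemma}\label{lem:res}
If $\xi_0+\xi_1+\xi_2=0$ and $|\xi_j|\sim\la_j$, then $|\om(\xi_0)\pm\om(\xi_1)\pm\om(\xi_2)|\gtrsim\Phi$. If $\mu\ll\la$ and the two high frequencies carry the same sign, the lower bound improves to $\la$.
\end{lemma}

\begin{proof}
The second claim, and the case of three equal signs, follow from $\om(k)\sim k$. It remains to bound $\om(k)+\om(k')-\om(k'')$, where $k\le k'$ and $k''\le k+k'$. If $k''\le k$, this is at least $\om(k')\gtrsim\la$. Otherwise $k\sim\mu$ and $k'\sim\la$. Since $\om$ increases and $\sigma$ decreases, the expression is at least
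\[
\om(k)+\om(k')-\om(k+k')\ge k\big(\sigma(k)-\sigma(k+k')\big).
\]
By \eqref{sigma} this is $\gtrsim\Phi$.
\end{proof}

\subsection{Free waves}
Let $\|f\|_R=\|f\|_{L^2(\R_t\times A_R)}$.

\begin{lemma}\label{lem:free}
There is $p\in[6,\infty)$ such that the following hold.
\begin{enumerate}
\item[(i)] $\|e^{-it\om}g\|_R\lesssim R^{1/2}\|g\|_{L^2}$.
\item[(ii)] If $g$ has frequency $\la$, then $\|r^{1/2}e^{-it\om}g\|_{L^p_tL^\infty_x}\lesssim\la^{1/2}\jb\la\la_*^{-3/p}\|g\|_{L^2,\Om}$.
\item[(iii)] Let $g_1$ have frequency $\mu\ll\la_*$ and $g_2$ frequency $\la$, and let both contain only angular modes of size at most $n$. Then
\[
\|e^{-it\om}g_1\,e^{-it\om}g_2\|_R\lesssim_{\la,n}R^{-1/2}\|g_1\|_{L^2}\|g_2\|_{L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Split the frequency plane into four sectors, on each of which $|\partial_j\om|\gtrsim1$ for some $j$. The change of variable $\xi_j\mapsto\om$ and Plancherel's theorem bound each piece in $L^\infty_{x_j}L^2$, where the $L^2$ norm is taken in the other two variables. This gives (i).

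For (ii) and (iii) we compare with one-dimensional waves. Let $\hat g=e^{in\theta}h(k)$. Up to a constant,
\[
e^{-it\om}g=e^{in\theta}\int e^{-it\om(k)}h(k)J_n(kr)\,k\,dk .
\]
Stationary phase in Bessel's integral gives $\sqrt y\,J_n(y)=\sum_\pm e^{\pm iy}j_\pm(y)$ for $y>0$, with $|(y\partial_y)^lj_\pm|\lesssim\jb n^C$ for $l\le2$. Expanding $j_\pm(kr)$ as a Fourier integral in $k\sim\la$, we obtain
\begin{equation}\label{dom}
|e^{-it\om}g|\lesssim\jb n^Cr^{-1/2}\sum_\pm\int_\R\la\jb{\la y}^{-2}|G(t,\pm r-y)|\,dy .
\end{equation}
Here $G(t,y)=\int e^{i(yk-t\om(k))}h(k)\sqrt k\,dk$, and $\|G(0)\|_{L^2(\R)}\sim\|g\|_{L^2}$.

The function $\om''$ is analytic and does not vanish for small or large $k>0$. It therefore has finitely many zeros, each of finite order. By van der Corput's lemma, the one-dimensional propagator at frequency $\la$ has a kernel bounded by $\la\jb\la^C\jb{\la_*^3t}^{-1/N}$, for some $N\ge2$. The $TT^*$ argument and \eqref{dom} give, with $p_0=4N$,
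\[
\|r^{1/2}e^{-it\om}g\|_{L^{p_0}L^\infty}\lesssim(\jb n\jb\la)^C\la^{1/2}\la_*^{-3/p_0}\|g\|_{L^2}.
\]
The Strauss inequality $r\|g(r,\cdot)\|_{L^2_\theta}^2\le2\|g\|_{L^2}\|\nabla g\|_{L^2}$ gives the bound $\la^{1/2}\|g\|_{L^2}$ in $L^\infty L^\infty$, uniformly in $n$. Interpolating, with $p$ large, reduces the loss to $(\jb n\jb\la)^{1/4}$. Summing over $n$ by Cauchy--Schwarz proves (ii).

In (iii), the one-dimensional group velocities are separated, by \eqref{sigma}. Hence the map $(k_1,k_2)\mapsto(k_2\pm k_1,\om(k_1)+\om(k_2))$ is injective, with Jacobian $\gtrsim\la_*^2$. Plancherel's theorem gives $\|G_1(t,\pm r-y)G_2(t,r)\|_{L^2(dt\,dr)}\lesssim_\la\|g_1\|_{L^2}\|g_2\|_{L^2}$, uniformly in $y$. Now use \eqref{dom}.
\end{proof}

We call $f=\int e^{it\tau}e^{-it\om}g_\tau\,d\tau$ a \emph{superposition of size} $\int\|g_\tau\|_{L^2}d\tau$. By Minkowski's inequality, Lemma \ref{lem:free} extends to superpositions. We fix the exponents
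\[
\delta=\frac1{2p},\qquad\varrho=\frac{s\delta}{100},\qquad\kappa=\frac\varrho{10}.
\]

\section{Multilinear estimates}\label{sec:multi}

\subsection{Basic definitions}
We use the norms
\[
\|f\|_{LE}=\sup_RR^{-1/2}\|f\|_R,\qquad\|f\|_Z=\sum_R\|f\|_R,\qquad\|f\|_E=\|f\|_{L^\infty L^2}+\|f\|_{LE},
\]
and the dual norms $\|f\|_{LE^*}=\sum_RR^{1/2}\|f\|_R$ and $\|f\|_{Z^*}=\sup_R\|f\|_R$.

The \emph{modulation} of $f$ is the time frequency of $e^{it\om}f$. Let $Q_{<m}=e^{-it\om}\chi(D_t/m)e^{it\om}$ and $Q_{\ge m}=1-Q_{<m}$. For $f$ of frequency $\la$ we define
\[
\|f\|_X=\|f\|_E+\sup_m\ m^{1/2}\jb{\la_*^3/m}^{-\kappa}\|Q_{\ge m}f\|_Z .
\]
When a factor in a product is a complex conjugate, its projections and norms are taken before conjugation.

A multiplier $M$ at any frequency is dominated by the maximal function. It is thus bounded on $L^2(r^{2\gamma}dx)$ for $|\gamma|<1$, and $\|1_{A_R}M1_{A_{R'}}\|\lesssim\min(R/R',R'/R)^{3/4}$. So $M$ is bounded on all the spaces above. The same holds for their $\Om$ versions, because $[\Om,M]$ is a multiplier of the same kind.

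In particular, translation by $y$ at frequency $\la$ costs at most a factor $\jb{\la y}^C$. By Fourier inversion, operators such as $T_1,T_2$ in \eqref{para} may therefore be treated as plain products.

\begin{lemma}\label{lem:Q}
Let $Q=e^{-it\om}h(D_t/m)e^{it\om}$ with $h\in C_c^\infty(\R)$. Then $Q$ is bounded on $E$, $Z$, $Z^*$ and $X$, uniformly in $m$, and
\begin{equation}\label{QZ}
\|QF\|_Z\lesssim\sum_R\min(1,mR)^{1/2}\|F\|_R .
\end{equation}
\end{lemma}

\begin{proof}
We have $QF(t)=\int m\check h(m\tau)e^{-i\tau\om}F(t-\tau)\,d\tau$ and $\|[x,e^{-i\tau\om}]\|\lesssim|\tau|$. So $Q$ is bounded on $L^\infty L^2$, and on $L^2_{t,x}$ with weight $\jb{mx}^\gamma$ for $|\gamma|\le1$.

Let $\tilde\chi$ be a radial Schwartz function with compact Fourier support, such that $\tilde\chi\ge1$ for $r\le2$. Since $\om$ is Lipschitz, $\tilde\chi(mx)QF$ has modulation $O(m)$. It is therefore a superposition of size $\lesssim m^{1/2}\|\jb{mx}^\gamma F\|_{L^2}$. Using Lemma \ref{lem:free}(i) when $mR\le1$, we find for all $R$
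\[
\|QF\|_R\lesssim\min(1,mR)^{1/2}\jb{mR}^{-\gamma}\|\jb{mx}^\gamma F\|_{L^2}.
\]
Write $Q$ as a product of two operators of the same type. Combining the last bound with its dual, for $\gamma=\pm1$, gives
\[
\|1_{A_R}Q1_{A_{R'}}\|\lesssim\min(1,mR)^{1/2}\min(1,mR')^{1/2}\min\left(\frac{\jb{mR}}{\jb{mR'}},\frac{\jb{mR'}}{\jb{mR}}\right).
\]
All the claims follow by summing geometric series.
\end{proof}

If $(\partial_t+i\om)f=F$, then
\begin{equation}\label{inv}
Q_{\ge m}f=\sum_{m'>m}(m')^{-1}\tilde Q_{m'}F,
\end{equation}
where $\tilde Q_{m'}$ is an operator as in Lemma \ref{lem:Q}, with a fixed $h$.

\subsection{Products}
From now on $f_j$ has frequency $\la_j$, and we use the notation \eqref{Phi}.

\begin{lemma}\label{lem:prod}
We have
\begin{align}
\iint|f_0f_1f_2|&\lo\mu^{1/2}\|f_0\|_Z\|f_1\|_{LE}\|f_2\|_{L^\infty L^2},\label{P1}\\
\iint_{\R\times A_R}|f_0f_1f_2|&\lo(\mu R)^{1/2}\textstyle\prod_j\|f_j\|_E.\label{P2}
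\end{align}
At each fixed time,
\begin{equation}\label{P3}
\int_{r\ge R}|f_0f_1f_2|\lo\Big(\frac\mu R\Big)^{1/2}\prod_j\|f_j\|_{L^2},\qquad
\|M_0(f_1f_2)\|_{L^2(A_R)}\lo\Big(\frac\mu R\Big)^{1/2}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $f$ of frequency $\nu$, set
\[
f^\sharp(R)=\|f\|_{L^2(A_R)}+(R/\nu)^{1/2}\|f\|_{L^\infty_rL^2_\theta(A_R)} .
\]
If $\nu R\ge1$, the Sobolev inequality in $r$ gives $f^\sharp(R)\lesssim\|(f,\nu^{-1}\nabla f)\|_{L^2(A_R)}$. If $\nu R\le1$, writing $f$ as a convolution at scale $1/\nu$ gives
\[
f^\sharp(R)\lesssim(\nu R)^{1/2}\sum_{R'}\nu R'\jb{\nu R'}^{-3}\|f\|_{L^2(A_{R'})}.
\]
Hence $f^\sharp$ is controlled by the sequence $\|f\|_{L^2(A_R)}$ in $\ell^1$, $\ell^2$, $\ell^\infty$ and $R^{1/2}\ell^\infty$. This remains true with an $L^2_t$ norm taken for each $R$.

Now put the factor of lowest frequency in $L^\infty_r$, and use $H^1_\theta\subset L^\infty_\theta$ on any one factor. This gives
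\[
\int_{A_R}|f_0f_1f_2|\,dx\lo(\mu/R)^{1/2}f_0^\sharp(R)f_1^\sharp(R)f_2^\sharp(R).
\]
The estimates follow from H\"older's inequality in $t$ and $R$. The last one is obtained by duality, with $f_0^\sharp\in R^{1/2}\ell^\infty$ and $f_1^\sharp,f_2^\sharp\in\ell^2$.
\end{proof}

By duality, \eqref{P1} and its permutations imply
\begin{equation}\label{P4}
\|M_0(f_1f_2)\|_{Z^*}\lo\mu^{1/2}\|f_1\|_E\|f_2\|_E,\qquad
\|M_0(f_1f_2)\|_{LE^*}\lo\mu^{1/2}\|f_1\|_Z\|f_2\|_E .
\end{equation}
The first bound cannot be summed over the annuli. The next lemma supplies the missing decay.

\begin{lemma}\label{lem:gain}
We have
\begin{equation}\label{G1}
\|f_1f_2\|_R\lesssim\la_1^{1/2}\jb{\la_1}(R\la_{1*}^3)^{-\delta}\|f_1\|_{X,\Om}\|f_2\|_E .
\end{equation}
If the frequencies and angular modes are as in Lemma \ref{lem:free}(iii), and $R\gg1/\mu$, then
\begin{equation}\label{G2}
\|f_1f_2\|_R\lesssim_{\la,n}R^{-1/2+2\kappa}\|f_1\|_X\|f_2\|_X .
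\end{equation}
In \eqref{G2}, if $f_2$ is a superposition, its size may replace $\|f_2\|_X$.
\end{lemma}

\begin{proof}
Let $f$ have frequency $\nu$, let $R\gg1/\nu$, and let $m_0\ge\max(\nu_*^3,1/R)$. On $A_R$,
\[
|Q_{<m_0}f|\le|\tilde\chi(x/R)Q_{<1/R}f|+\sum_{1/R<m\le m_0}|(Q_{<m}-Q_{<m/2})f| .
\]
The first function has modulation $O(1/R)$ and $L^2$ norm $\lesssim R^{1/2}\|f\|_E$. The others have modulation $O(m)$ and $L^2$ norm $\lesssim m^{-1/2}(m_0/m)^\kappa\|f\|_X$. So they are superpositions of frequency $\nu$ and total size $\lesssim(Rm_0)^\kappa\|f\|_X$. This construction commutes with rotations.

If $R\la_{1*}^3\lesssim1$, then \eqref{G1} follows from the Strauss inequality. Otherwise take $m_0=\la_{1*}^3$. The part $Q_{\ge m_0}f_1$ is bounded in $L^2_tL^\infty(A_R)$ by $(\la_1/R)^{1/2}m_0^{-1/2}\|f_1\|_{X,\Om}$, which suffices. For $Q_{<m_0}f_1$ we use Lemma \ref{lem:free}(ii). We pair it with the bound
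\[
\|f_2\|_{L^{\tilde p}_tL^2(A_R)}\lesssim R^{1/\tilde p}\|f_2\|_E,\qquad \tfrac1{\tilde p}=\tfrac12-\tfrac1p .
\]
This gives the factor $\la_1^{1/2}\jb{\la_1}(R\la_{1*}^3)^{\kappa-1/p}$, and \eqref{G1} follows.

For \eqref{G2} take $m_0=1$. If either factor has modulation at least $1$, put it in $L^2$ and bound the other pointwise by $R^{-1/2}$. For the remaining term use Lemma \ref{lem:free}(iii).
\end{proof}

\subsection{Nonresonant interactions}
A real weight $\psi(t,x)$ is \emph{admissible} if $|\psi|+r|\nabla_{t,x}\psi|\lesssim1$. In the next lemma and proposition, $\Phi$ may be replaced by $\la$ if we are in the second case of Lemma \ref{lem:res} and $\la_0\sim\la$. We put $f^<=Q_{<\Phi/C}f$ and $f^\ge=f-f^<$, with $C$ a large constant. The letter $I$ denotes a bounded time interval.

\begin{lemma}\label{lem:red}
Let $\psi$ be admissible and supported in $r\ge L$, where $L\gtrsim1/\Phi$. Then
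\begin{equation}\label{red}
\int_I\!\int\psi f_0f_1f_2=\int_I\!\int\psi\big(f_0^\ge f_1f_2+f_0^<f_1^\ge f_2+f_0^<f_1^<f_2^\ge\big)+\mathcal R,
\end{equation}
where $|\mathcal R|\lo\Phi^{-1}(\mu/L)^{1/2}\prod_j\|f_j\|_E$.
\end{lemma}

\begin{proof}
We have $\mathcal R=\iint1_I\psi f_0^<f_1^<f_2^<$. By Lemma \ref{lem:res}, this integral vanishes if $1_I\psi$ is replaced by $\chi(CD_{t,x}/\Phi)(1_I\psi)$. The difference between the two weights is bounded by a constant times
\[
\frac1{\Phi(L+r)}+1_{r\ge L}\sum_{t'\in\partial I}\jb{\Phi(t-t')}^{-2}.
\]
Apply \eqref{P2} to the first term and \eqref{P3} to the second.
\end{proof}

\begin{proposition}[Trilinear estimate]\label{prop:tri}
For every admissible $\psi$,
\[
\Big|\int_I\!\int\psi f_0\,M_0(f_1f_2)\Big|\lo(\mu/\Phi)^{1/2}\jb{\la_*^3/\Phi}^\kappa\prod_j\|f_j\|_X .
\]
For fixed $f_j$, the integral tends to zero as $\inf I\to+\infty$. Both statements also hold without $M_0$.
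\end{proposition}

\begin{proof}
First omit $M_0$, and split $\psi$ with the cutoff $\chi(x/L)$, where $L=1/\Phi$. The inner part is bounded by \eqref{P2}. The outer part is bounded by Lemma \ref{lem:red} and \eqref{P1}.

For the limit, take $L$ large, so that $\mathcal R$ is uniformly small. All the other terms are integrals that converge absolutely over $\R\times\R^2$.

The convolution $M_0$ replaces $\psi f_0$ by an average of its translates by $y$, with a density that decays rapidly in $\la_0y$. Take $L=1/\Phi+2|y|$. Since $\Phi\lesssim\la_0$, the argument loses only a power of $\jb{\la_0y}$.
\end{proof}

\begin{proposition}[Modulation estimate]\label{prop:mod}
Let $\Phi$ be as in \eqref{Phi}, and let $\vartheta(y)=\min(y^{-\kappa/2},y^{-1/4})$. Then
\[
m^{-1/2}\|\tilde Q_m1_IM_0(f_1f_2)\|_Z\lo(\mu/\Phi)^{1/2}\jb\la^\kappa(\la_*^3/\Phi)^\kappa\,\vartheta(m/\Phi)\,\|f_1\|_X\|f_2\|_X .
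\]
\end{proposition}

\begin{proof}
Normalize both norms to $1$. Suppose first that $m\gtrsim\Phi$. By \eqref{P4} and \eqref{G1},
\[
\|M_0(f_1f_2)\|_R\lesssim\mu^{1/2}\min\big(1,(R_1/R)^\delta\big),\qquad R_1=\la_*^{-3}\big(\jb\la^2\la/\mu\big)^{1/(2\delta)}.
\]
Thus \eqref{QZ} bounds the $Z$ norm by $\mu^{1/2}\log(2+mR_1)$. This suffices, because $\Phi\le\la_*^3$ and $\la/\mu\lesssim\jb\la\la_*^3/\Phi$.

Now let $m\ll\Phi$, and write $f_1f_2=f_1^\ge f_2+f_1^<f_2^\ge+f_1^<f_2^<$. By \eqref{P4}, the first two terms contribute at most $(\mu/\Phi)^{1/2}(\la_*^3/\Phi)^\kappa$ in $LE^*$. We then apply \eqref{QZ}.

In the third term, Lemma \ref{lem:res} allows us to replace $1_I$ by $(1-\chi(CD_t/\Phi))1_I$. This function is bounded and has $L^2$ norm $O(\Phi^{-1/2})$. By \eqref{P3} and \eqref{P4}, the resulting source has $\|\cdot\|_R$ norm $\lesssim\mu^{1/2}\min(1,(R\Phi)^{-1/2})$. Now \eqref{QZ} gives the bound $(\mu m/\Phi)^{1/2}\log(\Phi/m)$, which is enough.
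\end{proof}

\section{Global well-posedness}\label{sec:gwp}

Let the solution exist on $I=[-T,T]$. Extend it outside $I$ by the free flow, and keep the name $v$ for the extension. Let $w$ be either $v$ or $\Om v$. Then $(\partial_t+i\om)w=F$, where $F=1_IB(v,v)$ or $F=2\cdot1_IB(v,\Om v)$, respectively. Put
\[
\varepsilon=\sup_\la\jb\la\|v_\la\|_{X,\Om},\qquad\beta_\la=\jb\la\|w_\la\|_X,
\]
and
\begin{equation}\label{K}
(K\beta)_\la=\sum_{\nu\gtrsim\la}(\la/\nu)^{3/4}\beta_\nu+\jb\la^{-1/2}\sum_{\nu\ll\la}(\la/\nu)^\kappa\beta_\nu .
\end{equation}
When $w=v$, the second sum in \eqref{K} is omitted. In all the estimates of this section, the $\Om$ norm is placed on a factor coming from $v$.

\subsection{Control of cubic terms}

\begin{lemma}\label{lem:cubic}
Let $\psi$ be admissible, and let $M$ be a multiplier at frequency $\la$ with real symbol. For every bounded interval $J$,
\[
\Big|\re\int_J\!\int\psi\big(MF_\la\,\overline{w_\la}+Mw_\la\,\overline{F_\la}\big)\Big|\lesssim\varepsilon\jb\la^{-2}\beta_\la(K\beta)_\la .
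\]
\end{lemma}

\begin{proof}
For an interaction with extreme frequencies $\mu\le\la$, let
\[
\mathcal C=(\mu/\Phi)^{1/2}\jb\la^\kappa(\la_*^3/\Phi)^\kappa .
\]
We have $(\mu/\Phi)^{1/2}=\jb\mu/\la_*$ and $\la_*^3/\Phi\lesssim\jb\la\la/\mu$. Therefore
\begin{equation}\label{num}
\frac{\la}{\jb\la^2}\,\frac{\mathcal C}{\jb\mu}\lesssim\jb\la^{-1/2}\Big(\frac\la\mu\Big)^\kappa,\qquad
\frac{\mu}{\jb\mu}\,\frac{\mathcal C}{\jb\la^2}\lesssim\Big(\frac\mu\la\Big)^{1-\kappa}.
\end{equation}
These expressions include the coefficient in \eqref{piece} and the $H^1$ weights.

By Proposition \ref{prop:tri}, the second inequality handles all the terms whose two inputs have comparable frequencies. The first handles the terms with $\Om v$ at low frequency and $v$ at high frequency. These produce the second sum in \eqref{K}.

It remains to sum \eqref{para} over $\mu\ll\la$. The term $T_1$ has an extra factor $\mu/\la$, so the first inequality in \eqref{num} makes it summable. For $T_2$ the two high factors carry the same sign. We may then take $\Phi=\la$, which gives the summable factor $(\mu/\la)^{1/2}$.

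In the leading term we commute $M$ with $U_\mu$, at the cost of another term of type $T_1$. Since $\psi$ and $U_\mu$ are real, we are left with
\[
\int_{J\cap I}\!\int\psi\,U_\mu\cdot\im\big(Mq(D)w_\la\,\overline{w_\la}-Mw_\la\,\overline{q(D)w_\la}\big).
\]
Since $q$ is real, the expression in parentheses has symbol $M(\xi)(q(\xi)-q(\xi'))$. This vanishes for $\xi=\xi'$. The expression is thus the divergence of a bilinear form with a smooth symbol of size $\jb\la^{-2}$. We integrate by parts.

If the derivative falls on $U_\mu$, we gain $\mu/\la$ as before. If it falls on $\psi$, we use
\[
|\nabla\psi|\lesssim r^{-1},\qquad|U_\mu|\lesssim\varepsilon\min\big(\mu,(\mu/r)^{1/2}\big),\qquad\|w_\la\|_R^2\lesssim R\min(1,\la R)\|w_\la\|_{LE}^2 .
\]
The integral then converges absolutely and is $\lesssim\varepsilon\jb\la^{-2}\mu\log(\la/\mu)\|w_\la\|_{LE}^2$. This too is summable in $\mu$.
\end{proof}

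\subsection{A virial inequality}

\begin{lemma}\label{lem:vir}
Let $f$ have frequency $\la$ and solve $(\partial_t+i\om)f=G$. For $R=R(t)\ge1/\la$, set
\[
\psi=\frac{x}{(R^2+r^2)^{1/2}},\qquad\mathcal I(t)=\re\int\psi\cdot(\nabla\om(D)f)\,\bar f\,dx .
\]
Then, for some $c_0,C>0$,
\begin{align*}
\mathcal I'(t)\ge{}&\frac{c_0}R\|\jb{x/R}^{-3/2}f\|_{L^2}^2-C\Big(\frac1{\la R^2}+\frac{|R'|}R\Big)\|\jb{x/R}^{-1}f\|_{L^2}^2\\
&+\re\int\psi\cdot\big(\nabla\om(D)G\,\bar f+\nabla\om(D)f\,\bar G\big)\,dx .
\end{align*}
\end{lemma}

\begin{proof}
The linear flow contributes $\re\langle(i[\om,\psi]+\partial_t\psi)\cdot\nabla\om(D)f,f\rangle$, and $|\partial_t\psi|\lesssim|R'|R^{-1}\jb{x/R}^{-2}$.

All the symbols may be cut off to $|\xi|\sim\la$, so that their kernels are concentrated at scale $1/\la\le R$. Taylor's formula turns the commutator term into
\[
\sum_{j,l}\int\partial_j\psi_l\;\partial_l\om(D)f\;\overline{\partial_j\om(D)f}\,dx .
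\]
Because $|\nabla^2\psi|\lesssim(R+r)^{-2}$, the error is $O(\la^{-1}\|(R+r)^{-1}f\|_{L^2}^2)$.

The symmetric matrix $\nabla\psi$ is at least $R^{-1}\jb{x/R}^{-3}$. Finally, $|\nabla\om|\sim1$, so $f$ is recovered from $\nabla\om(D)f$ by a multiplier at frequency $\la$. Such a multiplier is bounded with the weight $\jb{x/R}^{-3/2}$.
\end{proof}

\subsection{The a priori bound}

\begin{proposition}\label{prop:gwp}
If $\|v_0\|_{\mathcal Y}$ is small enough, then the solution is global and
\begin{equation}\label{global}
\sum_\la\jb\la^2\big(\|v_\la\|_X^2+\la_*^{-2s}\|\Om v_\la\|_X^2\big)\lesssim\|v_0\|_{\mathcal Y}^2 .
\end{equation}
Moreover, $\sup_t\|v(t)\|_{H^1}\lesssim\inf_t\|v(t)\|_{H^1}$.
\end{proposition}

\begin{proof}
Let $\mathcal N(T)^2$ be the left side of \eqref{global} for the extended solution. By Lemma \ref{lem:free}(i), $\mathcal N(0)\lesssim\|v_0\|_{\mathcal Y}$.

\emph{Continuity in $T$.} The Bernstein and Strauss inequalities give
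\[
\|\jb x^{1/2}P_\la B(v,v)\|_{L^2,\Om}\lesssim\la\jb\la^{-5/2}\|v\|_{\mathcal Y}^2 .
\]
The extensions for $T$ and $T'$ differ by the Duhamel integral of this source over a time set of length $2|T-T'|$. We bound its $E$ norm by Lemma \ref{lem:free}(i), and its modulation by \eqref{inv} and \eqref{QZ}. The latter step loses a factor $\log(2+1/m)\lesssim\la_*^{-3\kappa}\jb{\la_*^3/m}^\kappa$. Summing in $\la$, we see that $\mathcal N$ is finite and continuous.

\emph{Energy and local energy.} Let $t_0\in I$. Lemma \ref{lem:cubic} with $\psi=1$ bounds $\|w_\la\|_{L^\infty L^2}$ in terms of $\|w_\la(t_0)\|_{L^2}$.

Next integrate Lemma \ref{lem:vir} in time, with a constant $R\ge C_1/\la$, and use Lemma \ref{lem:cubic} for the source term. The negative term is at most a constant times
\[
C_1^{-1}\sup_{R\ge C_1/\la}R^{-1}\|w_\la\|^2_{L^2(\R\times\{r\le R\})}.
\]
It is therefore absorbed when $C_1$ is large. Smaller radii are handled by Bernstein's inequality. Since $\beta_\la\le(K\beta)_\la$, we obtain
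\[
\jb\la\|w_\la\|_E\lesssim\jb\la\|w_\la(t_0)\|_{L^2}+\varepsilon^{1/2}(K\beta)_\la .
\]

\emph{Modulation.} We use \eqref{inv} and Proposition \ref{prop:mod}. Suppose first that the output is at the highest frequency $\la$. As $\mu$ runs over the dyadic numbers $\lesssim\la$, the quantity $\Phi\lesssim\la_*^3$ takes each dyadic size a bounded number of times. Hence
\[
\sum_{\mu\lesssim\la}(\la_*^3/\Phi)^\kappa\vartheta(m/\Phi)\lesssim\jb{\la_*^3/m}^\kappa .
\]
This is exactly the loss allowed in the definition of $X$. The other factors satisfy $\la\jb\la^{\kappa-2}(\mu/\Phi)^{1/2}\jb\mu^{-1}\lesssim\jb\la^{-1/2}$.

If the output is at the lowest frequency $\mu$, we use $\vartheta(m/\Phi)\lesssim\jb{\mu_*^3/m}^\kappa(\la/\mu)^{2\kappa}$ and the second inequality in \eqref{num}. In both cases, the modulation part of $\beta$ is $\lesssim\varepsilon K\beta$.

\emph{Conclusion.} For $\varepsilon\le1$ we have proved
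\[
\beta_\la\lesssim\jb\la\|w_\la(t_0)\|_{L^2}+\varepsilon^{1/2}(K\beta)_\la .
\]
By Schur's test, $K$ is bounded on $\ell^2$ when $w=v$. When $w=\Om v$, it is bounded on $\ell^2$ with the weight $\la_*^{-s}$, because $\kappa<s<\frac34$. Taking $t_0=0$ gives $\mathcal N\lesssim\|v_0\|_{\mathcal Y}+\mathcal N^{3/2}$.

A continuity argument now yields global existence. Estimate \eqref{global} follows from Fatou's lemma as $T\to\infty$. The last claim is the case $w=v$ with $t_0$ arbitrary.
\end{proof}

\section{Modified scattering}\label{sec:scat}

From now on $v$ is the global solution. Fix a dyadic number $\la_0$ and an integer $n$, and let $P=P_{\la_0}\Pi_n$. Constants may depend on $\la_0$ and $n$. Set
\[
L(t)=\jb t^{1-\varrho},\qquad\zeta(t,x)=1-\chi(x/L(t)).
\]

\subsection{Decay on expanding regions}

\begin{lemma}\label{lem:esc}
We have $\int_1^\infty L^{-1}\|\jb{x/L}^{-3/2}v_{\la_0}\|_{L^2}^2\,dt<\infty$. Moreover, $\|(1-\zeta)v_{\la_0}\|_{L^2}\to0$ as $t\to\infty$.
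\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:vir} with $R=L(t)$, for large $t$. For any $\gamma>0$, Young's inequality gives $L'\jb{x/L}^{-2}\le\gamma\jb{x/L}^{-3}+C_\gamma L'^3$. The functions $L^{-2}$ and $L'^3/L$ are integrable. The source term is bounded by Lemma \ref{lem:cubic}. This proves the first claim.

Next differentiate $\|(1-\zeta)v_{\la_0}\|_{L^2}^2$. For $f,g$ of frequency $\la_0$, the kernel of the commutator gives
\begin{equation}\label{comm}
|\langle(\partial_t\zeta+i[\om,\zeta])f,g\rangle|\lesssim L^{-1}\|\jb{x/L}^{-3/2}f\|_{L^2}\|\jb{x/L}^{-3/2}g\|_{L^2}.
\end{equation}
The same holds with $(1-\zeta)^2$ in place of $\zeta$. So the linear terms are integrable in time.

The nonlinear term is of the form treated in Lemma \ref{lem:cubic}. Its integral over $J$ tends to zero as $\inf J\to\infty$, by Proposition \ref{prop:tri} and dominated convergence. Thus $\|(1-\zeta)v_{\la_0}\|_{L^2}$ has a limit. By the first claim and $\int dt/L=\infty$, the limit is zero.
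\end{proof}

\subsection{The comparison dynamics}
Let $U^{\rm rad}$ be the radial pair associated with $\Pi_0v$. Let $U^{\rm ac}$ solve the acoustic system
\[
\partial_t\eta+\nabla\cdot u=0,\qquad\partial_tu+\nabla\eta=0,
\]
with data $U^{\rm rad}(0)$. For dyadic $T\ge1$ and $T\le t<2T$, let $\mu(t)$ be the largest dyadic number not exceeding $T^{-1+8\varrho}$. Define
\[
V(t)=\big(1-\chi(2x/L(t))\big)\,\chi(D/\mu(t))U^{\rm ac}(t).
\]
The spatial cutoff equals $1$ on the support of $\zeta$. By the Strauss inequality, and by Cauchy--Schwarz in frequency,
\begin{equation}\label{V}
\|V\|_{L^\infty}\lesssim(\mu(t)/L)^{1/2}\sim t^{-1+9\varrho/2},\qquad\int|\xi|^j|\hat V|\,d\xi\lesssim\mu(t)^{j+1}\quad(j\le2).
\end{equation}
In particular, the commutator of $V$ with a Lipschitz Fourier multiplier is $O(\mu(t)^2)$ on $L^2$.

Let $\tilde P$ be a real radial multiplier at frequency $\la_0$, supported on an annulus, with $\tilde PP_{\la_0}=P_{\la_0}$. Let $\mathcal G\subset L^2$ consist of the functions of angular mode $n$ with Fourier support in this annulus. The bounded self-adjoint operator
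\[
H(t)=\tfrac12\tilde P\big(V\cdot q(D)+q(D)\cdot V\big)\tilde P
\]
commutes with rotations and preserves $\mathcal G$. Let $S(t)$ be the unitary propagator on $\mathcal G$ of $i\partial_tw=(\om+H)w$, with $S(1)=\mathrm{Id}$. Finally, define
\[
\Theta(t,\xi)=\int_1^tV(\tau,\tau\nabla\om(\xi))\cdot q(\xi)\,d\tau .
\]

\begin{lemma}\label{lem:S}
Let $g\in\mathcal G$ and $w(t)=S(t)g$. Then
\begin{equation}\label{Svir}
\int_1^\infty L^{-1}\|\jb{x/L}^{-3/2}w\|_{L^2}^2\,dt\lesssim\|g\|_{L^2}^2,
\end{equation}
and $e^{i\tilde P^2\Theta(t,D)}e^{it\om}w(t)$ converges in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For \eqref{Svir}, argue as in Lemma \ref{lem:esc}. The source term is now the commutator of $H$ with the symmetrization of $\psi\cdot\nabla\om(D)$. It is $O(\mu(t)^2+\mu(t)/L)$, which is integrable.

For the convergence we may assume $xg\in L^2$, by density. Let $h=e^{it\om}w$, so that $xh=e^{it\om}(x-t\nabla\om(D))w$. Since $\|[x-t\nabla\om(D),H]\|\lesssim t\mu(t)^2$, we have $\|xh(t)\|_{L^2}\lesssim_g t^{16\varrho}$.

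For $y\in\R^2$ we have $e^{it\om}e^{iy\cdot x}e^{-it\om}=e^{it(\om(D)-\om(D-y))}e^{iy\cdot x}$. It follows that, for $f$ of frequency $\la_0$,
\[
\big\|\tilde P\big(e^{it\om}e^{iy\cdot x}e^{-it\om}-e^{ity\cdot\nabla\om(D)}\big)f\big\|_{L^2}\lesssim|y|\,\|xf\|_{L^2}+t|y|^2\|f\|_{L^2}.
\]
Integrate this against $\hat V(t,y)$ and use \eqref{V}. The result is
\[
i\partial_th=\tilde P^2\partial_t\Theta(t,D)h+O_{L^2}(t^{-2+32\varrho}),
\]
and the error is integrable.
\end{proof}

\begin{proposition}\label{prop:conv}
The function $S(t)^{-1}Pv(t)$ converges in $L^2$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $w=S(t)g$, where $g\in\mathcal G$ and $\|g\|_{L^2}=1$. By Lemma \ref{lem:esc}, it suffices to show that $\langle\zeta Pv,w\rangle$ is Cauchy as $t\to\infty$, uniformly in $g$. Its time derivative is
\begin{equation}\label{der}
\langle(\partial_t\zeta+i[\om,\zeta])Pv,w\rangle+\langle\zeta PB(v,v)+iH\zeta Pv,w\rangle .
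\end{equation}
The first term has uniformly small tails, by \eqref{comm}, Lemma \ref{lem:esc} and \eqref{Svir}. We claim that the integral of the second term over any interval $I\subset[T,2T)$ is $O(T^{-\varrho/2})$. Summing over dyadic $T$ then proves the proposition.

\emph{Step 1. The longest waves.} Duhamel's formula gives $\|\chi(D/\mu)(U^{\rm rad}-U^{\rm ac})\|_{L^2}\lesssim\mu^2t$ for $t\ge1$ and $\mu\le1$. Here we use $\|\chi(D/\mu)B(v,v)\|_{L^2}\lesssim\mu^2$, together with $\om(k)=k+O(k^3)$ and $\varsigma(k)=1+O(k^2)$. By Bernstein's inequality and \eqref{V},
\[
H\zeta Pv=\zeta\sum_{\mu\le\mu(T)}U_\mu^{\rm rad}\cdot q(D)Pv+O_{L^2}(T\mu(T)^3).
\]
The integral of the error is $O(T^{-1+24\varrho})$. So in \eqref{der}, the operator $H$ cancels the radial part of the leading term of \eqref{para}, for all $\mu\le\mu(T)$.

\emph{Step 2. A crude bound for the other terms.} Multiply $w$ by a smooth cutoff to $t\sim T$ that equals $1$ on $I$. By \eqref{V}, the function $e^{it\om}w$ and its time derivative have $L^2_{t,x}$ norms $\lesssim T^{1/2}$ and $\lesssim T^{-1/2+9\varrho/2}$. By interpolation, $w$ is a superposition of size $\lesssim W:=T^{9\varrho/4}$, and
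\[
\|w\|_E+\sup_mm^{1/2}\|Q_{\ge m}w\|_{L^2}\lesssim W .
\]

The remaining pieces of $B(v,v)$ lead to integrals $\int_I\int\zeta f_0f_1f_2$, where $f_0$ comes from $\bar w$. An output multiplier is moved onto $\zeta\bar w$ as in Proposition \ref{prop:tri}. Translations larger than $L/4$ are negligible.

We apply \eqref{red} with $L\sim T^{1-\varrho}$. Put the factor of high modulation in $L^2_{t,x}$, and use \eqref{P3} with Cauchy--Schwarz on $I$. For $1/L\lesssim\Phi\lesssim1$, this bounds the integral by
\begin{equation}\label{crude}
(T/L)^{1/2}W\mu^{1/2}\Phi^{-1/2-\kappa}\prod_{j=1,2}\|f_j\|_{X,\Om}\lesssim T^{3\varrho}\mu^{1/2}\Phi^{-1/2-\kappa}\prod_{j=1,2}\|f_j\|_{X,\Om}.
\end{equation}
Since $\la_0$ is fixed, \eqref{Phi} gives $\Phi\sim\mu$. Put $\Lambda=T^{\delta/10}$, so that $\Lambda^s=T^{10\varrho}$.

\emph{Step 3. Terms with a simple gain.}
\begin{enumerate}
\item[(a)] Both inputs have frequency $\la\gtrsim\Lambda$. Then $\mu\sim1$, and \eqref{crude} is $\lesssim T^{3\varrho}\la^{-2}$.
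\item[(b)] Both input frequencies lie in $[\Lambda^{-1},\Lambda]$. In \eqref{red}, put the factor of high modulation in $L^2$, and apply \eqref{G1} to the other two on each annulus. Including $\mathcal R$, this gives $\Lambda^3L^{-\delta}W\lesssim T^{-\delta/2}$.
\item[(c)] The term $T_2$ in \eqref{para}, with $\mu<\Lambda^{-1}$. Here we may take $\Phi\sim1$, and \eqref{crude} is $\lesssim T^{3\varrho}\mu^{1/2}$.
\item[(d)] The term $T_1$, and the nonradial part of the leading term, with $\mu<\Lambda^{-1}$. The function $(1-\Pi_0)v_\mu$ is a bounded average of rotations of $\Om v_\mu$. By \eqref{global}, both terms therefore carry a factor $O(\mu^s)$. For $\mu\ge1/L$, \eqref{crude} gives $T^{3\varrho}\mu^{s-\kappa}$. For $\mu<1/L$, Bernstein's inequality gives $T\mu^{1+s}$.
\end{enumerate}
In each case, the sum over the frequencies is $O(T^{-\varrho})$.

\emph{Step 4. Intermediate radial waves.} We are left with $f_1=U^{\rm rad}_\mu$ and $f_2=q(D)Pv$, for $\mu(T)<\mu<\Lambda^{-1}$. All three factors now have bounded angular modes. We examine the terms in \eqref{red}.

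The remainder $\mathcal R$ is $O((\mu L)^{-1/2}W)$.

If $w$ or $f_2$ has high modulation, we put that factor in $L^2$ and apply \eqref{G2} to the other two. The sum over the annuli is
\[
\lesssim\mu^{-1/2-\kappa}L^{-1/2+2\kappa}W\lesssim T^{-7\varrho/2+9\varrho/4+3\kappa}\le T^{-9\varrho/10}.
\]
The same bound holds for $\mathcal R$.

If $f_1$ has high modulation, we use its equation. By \eqref{P4} and \eqref{global}, $\|P_\mu B(v,v)\|_{Z^*}\lesssim\mu^{3/2}$. Hence \eqref{inv} gives $\|f_1^\ge\|_{Z^*}\lesssim\mu^{1/2}$. By \eqref{G1}, the product of the other two factors has $Z$ norm $O(W)$ in the region $r\gtrsim L$. The contribution is $\lesssim\mu^{1/2}W\le T^{-\varrho}$.

There are $O(\log T)$ values of $\mu$, so the claim follows.
\end{proof}

\subsection{Computation of the phase}

\begin{lemma}\label{lem:phase}
For each $\xi\ne0$, the quantity $\Theta(t,\xi)+\Gamma(|\xi|)\phi_0(t)$ has a finite limit as $t\to\infty$.
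\end{lemma}

\begin{proof}
Write the radial parts of the data as Hankel transforms:
\[
\Pi_0\eta_0=\int_0^\infty\tilde\eta(y)J_0(yr)\,y\,dy,\qquad\Pi_0\ell_0=\int_0^\infty\tilde\ell(y)J_0(yr)\,y\,dy .
\]
Then $\jb y\tilde\eta$ and $\jb y\tilde\ell$ belong to $L^2(y\,dy)$, and
\begin{equation}\label{phi0}
\phi_0(t)=\int_0^\infty\tilde\ell(y)\big(J_0(yt)-1\big)\,dy .
\end{equation}
Evaluate $q_0$, $q_1$ and $\gamma:=\om'\in(0,1)$ at $|\xi|$. For large $\tau$, the spatial cutoff in $V$ equals $1$ on the ray $\tau\nabla\om(\xi)$. Solving the acoustic system, we find for large $t$, up to an additive constant,
\[
\Theta(t,\xi)=\int_0^2\!\int_1^t\chi(y/\mu(\tau))\big(\tilde\ell(y)G_1(y\tau)+\tilde\eta(y)G_2(y\tau)\big)\,y\,d\tau\,dy,
\]
where
\[
G_1(z)=q_0J_0(\gamma z)\sin z-q_1J_1(\gamma z)\cos z,\qquad G_2(z)=q_0J_0(\gamma z)\cos z+q_1J_1(\gamma z)\sin z .
\]

For $0<\gamma<1$ we have the classical integrals \cite[\S13.42]{Wat}
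\[
\int_0^\infty J_0(\gamma z)\sin z\,dz=(1-\gamma^2)^{-1/2},\qquad\int_0^\infty J_0(\gamma z)\cos z\,dz=0 .
\]
Since $J_1=-J_0'$, an integration by parts gives $\int_0^\infty G_1=\Gamma$, with $\Gamma$ as in \eqref{Gamma}, and $\int_0^\infty G_2=0$. The asymptotic expansions of $J_0$ and $J_1$ give $|\int_z^\infty G_j|\lesssim\jb z^{-1/2}$.

We now remove the frequency cutoff. The function $1-\chi(y/\mu(\tau))$ is monotone in $\tau$, and it vanishes unless $y\tau\gtrsim y^{-8\varrho}$. By the second mean value theorem, its contribution to $\int_1^tG_j(y\tau)\,y\,d\tau$ is $O(y^{4\varrho})$ and converges as $t\to\infty$. The functions $y^{4\varrho}\tilde\ell$ and $y^{4\varrho}\tilde\eta$ are integrable on $(0,2)$. So dropping the cutoff, and starting the time integral at $0$, changes $\Theta$ by a convergent term.

The part $y>2$ of \eqref{phi0} converges as well. Up to convergent terms, we have therefore obtained
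\[
\Theta+\Gamma\phi_0=\int_0^2\big(\tilde\ell(y)\rho_1(yt)+\tilde\eta(y)\rho_2(yt)\big)\,dy,
\]
where $\rho_1(z)=\int_0^zG_1+\Gamma(J_0(z)-1)$ and $\rho_2(z)=\int_0^zG_2$. Both functions are $O(\min(z,z^{-1/2}))$, so they belong to $L^2(dz/z)$. Their dilates tend weakly to zero in that space. Hence the last integral tends to zero.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorems \ref{thm:rad} and \ref{thm:main}]
Global existence and the uniform bounds are in Proposition \ref{prop:gwp}. Proposition \ref{prop:conv} and Lemma \ref{lem:S} show that $e^{i\Theta(t,D)}e^{it\om}Pv(t)$ converges in $L^2$, because $\tilde PP=P$. By Lemma \ref{lem:phase} and dominated convergence, so does
\[
P_{\la_0}\Pi_n\,e^{-i\phi_0(t)\Gamma(D)}e^{it\om(D)}v(t).
\]
This holds for every $\la_0$ and $n$.

By \eqref{global}, $\sum_\la\jb\la^2\sup_t\|v_\la(t)\|^2_{L^2,\Om}<\infty$. So very low frequencies, very high frequencies and large angular modes are small in $H^1$, uniformly in time. This proves \eqref{scat} as $t\to+\infty$.

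The symmetry $v(t)\mapsto\bar v(-t)$ changes $\phi_0$ into $-\phi_0$ and gives \eqref{scat} as $t\to-\infty$. The remaining assertions of Theorem \ref{thm:main} follow from the two proofs below, where radial symmetry is used only for the statement on residual sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
If $\phi_0$ has a finite limit, then \eqref{scat} gives the convergence. Suppose it does not. Since $\phi_0$ is continuous, for each small $\gamma>0$ there are $t_j,t_j'\to\infty$ with $\phi_0(t_j)-\phi_0(t_j')=\gamma$. Convergence of $e^{it\om}v(t)$ would then force $e^{i\gamma\Gamma(D)}v_\pm=v_\pm$. As $0<\gamma\Gamma<2\pi$, this means $v_\pm=0$. But $\|v_\pm\|_{H^1}\sim\|v_0\|_{H^1}>0$.

The maps $u_0\mapsto\phi_0(r)$ are bounded linear functionals on the radial $H^1$ fields. By the example following the corollary, they are not uniformly bounded in $r$. The Banach--Steinhaus theorem shows that $\phi_0$ is unbounded for a residual set of data.
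\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:decay}]
By \eqref{scat} and density, it suffices to consider $e^{-it\om+i\phi_0(|t|)\Gamma}g$, where $\hat g\in C_c^\infty(\R^2\setminus\{0\})$ and $c_*<\om'<1$ on the support of $\hat g$. Here we use that the level sets of $\om'$ are finite.

Derivatives of $e^{i\phi_0(|t|)\Gamma}\hat g$ grow at most like powers of $\log|t|$. Nonstationary phase then gives rapid decay for $r<c_*|t|$ and for $r>|t|$. In the remaining region, stationary phase in the angular variable gives the pointwise bound $|t|^{-1/2}$, since $\om$ and $\Gamma$ are radial. Interpolation with the $L^2$ norm gives the decay in $L^p$.
\end{proof}

\end{document}
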